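\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hi}{\mathbb H}
\newcommand{\J}{\mathcal J}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbed martingale transform and quadratic envelopes]{Perturbation of Burkholder's martingale transform and an envelope of quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a $\pm1$ transform of a complex martingale $f$ in $L^p[0,1]$. We give a short, self-contained proof of the sharp inequality of Boros, Janakiraman and Volberg,
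\[
\big\|(|g_n|^2+\tau^2|f_n|^2)^{\frac12}\big\|_p\le ((p^*-1)^2+\tau^2)^{\frac12}\|f_n\|_p,
\]
for $1<p<2$, $|\tau|\le\frac12$, and for $2\le p<\infty$, $\tau\in\R$. Here $p^*-1=\max\{p-1,\frac1{p-1}\}$. We write Burkholder's function as the envelope of a family of quadratic polynomials, which reduces the martingale step to the case $p=2$ and Jensen's inequality. No second derivatives are computed, and one explicit martingale gives sharpness in all cases.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

Burkholder \cite{Bu1} showed that changing the signs of the differences of a martingale increases its $L^p$ norm by a factor of at most $p^*-1=\max\{p-1,\frac1{p-1}\}$, and that this factor is optimal. His theorem is a basic source of sharp estimates for singular integrals. For instance, it gives the norm of the real part $R_1^2-R_2^2$ of the Ahlfors--Beurling operator, see \cite{NV} and \cite{GMS}. With perturbations of that operator in mind, Boros, Janakiraman and Volberg \cite{BJV} studied the ``quadratic perturbation'' of the martingale transform, in which the transform is paired with $\tau$ times the identity. They arrived at the constant
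\[
C_{p,\tau}:=((p^*-1)^2+\tau^2)^{\frac12}.
\]

The argument in \cite{BJV} builds a Bellman function of three variables from solutions of the Monge--Amp\`ere equation. Ivanisvili \cite{Iv} found a gap in its concavity for $1<p<2$, $\tau\ne0$. He constructed the correct Bellman function for every $\tau$, and so confirmed the result. The shortest earlier route that we know is the one indicated by Boros, Sz\'ekelyhidi and Volberg \cite[Remark 9 and Section 3.2]{BSV1}, and it is the closest to ours. It adapts Burkholder's direct proof for $\tau=0$ (\cite{Bu2}, \cite{Bu3}), which is described in \cite{BO} as probably the simplest one. One computes the Hessian of Burkholder's function on $\C\times\C$, deals with the set where that function is not smooth, and proves a majorization by studying another second derivative. The lower bound comes from laminates \cite{BSV2}.

We keep Burkholder's function and the outline of his direct proof, but replace the verifications. The Hessian gives way to one first derivative in a scalar parameter, so smoothness in the vector variables plays no role. The majorization comes from the position of a convex curve relative to a line. The same formulas serve for $p<2$ and for $p>2$. We use only standard facts about integrals and conditional expectations. In particular, Burkholder's theorem is proved along the way.

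\subsection{\bf Motivation of the quadratic family}
Our goal is the main result of \cite{BJV}. It is stated there with $|\tau|\le\frac12$ when $p<2$, and the wider range below costs nothing.

\begin{theorem}\label{main}
Suppose that $1<p<2$ and $|\tau|\le\frac1p$, or that $2\le p<\infty$ and $\tau\in\R$. For every complex martingale difference sequence $\{d_k\}_{k\ge0}$ in $L^p[0,1]$, all signs $\e_k\in\{\pm1\}$ and all $n\ge0$,
\begin{equation}\label{mainineq}
\left\|\sum_{k=0}^n\begin{pmatrix}\e_k\\ \tau\end{pmatrix}d_k\right\|_{L^p([0,1],\C^2)}\le C_{p,\tau}\left\|\sum_{k=0}^n d_k\right\|_{L^p([0,1],\C)}.
\end{equation}
No smaller constant has this property, even for real $d_k$.
\end{theorem}

Only the sizes of the differences will matter. Let $\Hi$ be a separable Hilbert space with norm $|\cdot|$, and let $\langle\cdot,\cdot\rangle$ be the real part of its inner product. For Theorem \ref{main} one may read $\Hi=\C$.

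\begin{defi}
Two $\Hi$-valued $L^p$ martingales $f=\{f_n\}_{n\ge0}$ and $g=\{g_n\}_{n\ge0}$ with the same filtration form a \emph{transform pair} if $|g_n-g_{n-1}|=|f_n-f_{n-1}|$ for all $n\ge1$.
\end{defi}

This relation is symmetric in $f$ and $g$. For a transform pair, the squares of the differences cancel in $|g_n|^2-|f_n|^2$, which settles the case $p=2$. Also, $|f_n|$ is a submartingale. So we can control one step of any combination of $|g_n|^2-|f_n|^2$, $|f_n|$ and $1$, even if its coefficients depend on the past. Put $\kappa:=\frac1{p-1}$. For $a,b\ge0$ and $r>0$ we will use the combination
\[
Q_r(a,b):=\frac p2\,r^{p-2}(b^2-a^2)-p(2-p)\kappa\,r^{p-1}a+\frac{2-p}2\,r^p.
\]
Its envelope in $r$ turns out to be Burkholder's function \cite{Bu2},
\[
U(a,b):=(a+b)^{p-1}(b-\kappa a).
\]
(For $p>2$ his function is a negative multiple of $U(b,a)$.)

\begin{remark}
The family $Q_r$ is related to a known formula, which we will not need. For $p<2$, $U$ is an integral over all scales $t$ of Burkholder's weak-type function, which equals $b^2-a^2$ for $t\ge a+b$ and $t^2-2at$ otherwise. See Baernstein and Montgomery-Smith \cite{BM}, and the integration method in Os\c ekowski's book \cite{Os}. Switching between the two expressions at $t=r$, rather than at $t=a+b$, produces $Q_r$. Domelevo and Petermichl \cite{DP} also optimize over a cutoff in these integrals, with a different family, in order to prove a quasiconcavity theorem.
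\end{remark}

\subsection{\bf Outline of the argument}
In Section \ref{envelope} we compare $U$ with $Q_r$, deduce that $\E U(|f_n|,|g_n|)$ is monotone in $n$, and then compare $U$ with the function whose mean we have to estimate. Section \ref{proving} puts these facts together and gives the example, which completes the proof of Theorem \ref{main}. The two addenda are not needed for it. The first covers the Hilbert space and Haar versions stated in \cite{BJV}. The second shows that the same tools give the best constant for large $\tau$.

\section{\bf Burkholder's function is an envelope of quadratics}\label{envelope}

\begin{lemma}\label{env}
Let $a,b\ge0$, $r>0$ and $r\ge a-b$. If $1<p\le2$ then $U(a,b)\le Q_r(a,b)$. If $p\ge2$ the inequality is reversed. In both cases equality holds for $r=a+b$.
\end{lemma}

\begin{proof}
The case $a=b=0$ is clear, so let $a+b>0$. For $r=a+b$ we have $b^2-a^2=r(b-a)$, and hence
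\[
Q_r(a,b)=r^{p-1}\big[b-(p-1)a-p(2-p)\kappa a\big]=U(a,b),
\]
because $(p-1)^2+p(2-p)=1$. For general $r$,
\[
\frac{\partial Q_r}{\partial r}=\frac{p(2-p)}2\,r^{p-3}\big[(r-a)^2-b^2\big]=\frac{p(2-p)}2\,r^{p-3}(r-a+b)(r-a-b).
\]
The factor $r-a+b$ is nonnegative on the interval of permitted $r$. So on that interval $r=a+b$ gives the minimum if $p\le2$, and the maximum if $p\ge2$.
\end{proof}

The restriction $r\ge a-b$ is exactly what the triangle inequality provides for a transform pair.

\begin{prop}\label{mono}
Let $(f,g)$ be a transform pair. Then $\E U(|f_n|,|g_n|)$ is nonincreasing in $n$ if $1<p\le2$, and nondecreasing if $p\ge2$.
\end{prop}

\begin{proof}
Let $p\le2$. Write $x=f_{n-1}$, $y=g_{n-1}$, $f_n=x+d$, $g_n=y+e$, and take $r=|x|+|y|$. Since $|d|=|e|$,
\[
|f_n|-|g_n|\le(|x|+|d|)-(|e|-|y|)=r.
\]
So, where $r>0$, Lemma \ref{env} gives
\begin{align*}
U(|f_n|,|g_n|)-U(|x|,|y|)&\le Q_r(|f_n|,|g_n|)-Q_r(|x|,|y|)\\
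&=p\,r^{p-2}\big(\langle y,e\rangle-\langle x,d\rangle\big)-p(2-p)\kappa\,r^{p-1}\big(|x+d|-|x|\big).
\end{align*}
Where $r=0$ we read both terms of the last line as $0$. The bound remains true there, as its left side is $U(|d|,|d|)$, which has the sign of $1-\kappa$, that is, of $p-2$.

Both terms are dominated by a multiple of $r^{p-1}|d|$, which is integrable by H\"older's inequality. Now condition on time $n-1$. The first term has mean zero, and $|x+d|-|x|$ has nonnegative mean by Jensen's inequality. This proves the claim for $p\le2$. For $p\ge2$ the displayed bound and the sign of $2-p$ are both reversed.
\end{proof}

So far $\tau$ has not appeared. It enters through
\[
V(a,b):=(b^2+\tau^2a^2)^{\frac p2}-(\kappa^2+\tau^2)^{\frac p2}a^p,\qquad \lambda:=\frac{\sqrt{\kappa^2+\tau^2}}{1+\kappa}.
\]
The next inequality is Burkholder's when $\tau=0$. For $p<2$ and $\tau\ne0$ the same multiple of $U$ is used in \cite{BJV} and \cite{BSV1}.

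\begin{lemma}\label{maj}
Let $|\tau|\le\frac1p$. If $1<p\le2$ then $V\le\lambda^{p-2}U$. If $p\ge2$ the inequality is reversed.
\end{lemma}

\begin{proof}
By homogeneity and continuity it is enough to find the sign of $D(t):=\lambda^{p-2}U(1,t)-V(1,t)$ for $t>0$. We have $D(\kappa)=0$. Since $\frac d{dt}U(1,t)=pt(1+t)^{p-2}$,
\[
D'(t)=pt\Big[\big(\lambda(1+t)\big)^{p-2}-\big(\sqrt{t^2+\tau^2}\,\big)^{p-2}\Big].
\]
The convex function $\sqrt{t^2+\tau^2}-\lambda(1+t)$ vanishes at $t=\kappa$. It is nonpositive at $t=0$, because $\lambda\ge\frac\kappa{1+\kappa}=\frac1p\ge|\tau|$. Hence it is nonpositive on $[0,\kappa]$ and nonnegative on $[\kappa,\infty)$. So $D$ has its minimum at $\kappa$ if $p\le2$, and its maximum there if $p\ge2$.
\end{proof}

\section{\bf Proving the main result}\label{proving}

Let $p$ and $\tau$ be as in Theorem \ref{main}. We will show that every transform pair with $|g_0|\le(p^*-1)|f_0|$ satisfies
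\begin{equation}\label{pairineq}
\|(g_n,\tau f_n)\|_p:=\big\|(|g_n|^2+\tau^2|f_n|^2)^{\frac12}\big\|_p\le C_{p,\tau}\|f_n\|_p.
\end{equation}
Taking $f_n=\sum_{k=0}^nd_k$ and $g_n=\sum_{k=0}^n\e_kd_k$ then gives \eqref{mainineq}.

\subsection{\bf The estimate for $1<p<2$}
Here $p^*-1=\kappa$. By Lemma \ref{maj} and Proposition \ref{mono},
\[
\E V(|f_n|,|g_n|)\le\lambda^{p-2}\,\E U(|f_n|,|g_n|)\le\lambda^{p-2}\,\E U(|f_0|,|g_0|)\le0,
\]
which is \eqref{pairineq}.

\subsection{\bf The estimate for $2\le p<\infty$}
Now $|f_0|\ge\kappa|g_0|$. Apply the same two results to the pair $(g,f)$, taking $\tau=0$ in Lemma \ref{maj}, so that $\lambda=\frac1p$:
\[
\E\big(|f_n|^p-\kappa^p|g_n|^p\big)\ge p^{2-p}\,\E U(|g_n|,|f_n|)\ge p^{2-p}\,\E U(|g_0|,|f_0|)\ge0.
\]
Thus $\|g_n\|_p\le(p-1)\|f_n\|_p$. As observed in \cite{BJV}, the triangle inequality in $L^{p/2}$ now handles every $\tau$:
\[
\|(g_n,\tau f_n)\|_p^2\le\|g_n\|_p^2+\tau^2\|f_n\|_p^2\le C_{p,\tau}^2\|f_n\|_p^2.
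\]

\subsection{\bf The constant is sharp}\label{sharp}
We use a version of Burkholder's example with alternating signs (\cite{Bu1}, \cite{Bu3}), arranged so that no moments have to be computed. On $(0,1]$ with Lebesgue measure $\Prob$, let $N(s)=\lfloor s^{-1/p}\rfloor$. Then $\Prob(N\ge k)=k^{-p}$ for $k\ge1$, and $N\notin L^p$. Put $d_0=0$ and
\begin{equation}\label{example}
d_k=\chi_{\{N>k\}}-c_k\chi_{\{N=k\}},\qquad c_k=\frac{\Prob(N>k)}{\Prob(N=k)},\qquad k\ge1.
\end{equation}
Each $d_k$ has mean zero and is supported on $\{N\ge k\}$, where the earlier ones are constant. So $\{d_k\}$ is a martingale difference sequence. By Bernoulli's inequality,
\[
c_k=\frac1{(1+\frac1k)^p-1}\le\frac kp,\qquad c_k+1=\frac1{1-(1-\frac1{k+1})^p}\ge\frac kp.
\]

Let $f_n=\sum_{k\le n}d_k$, $g_n=\sum_{k\le n}(-1)^kd_k$ and $X_n=N\chi_{\{N\le n\}}$. Where $N=k\le n$, we have $f_n=k-1-c_k$, and $|g_n|$ is within $1$ of $c_k$. On the remaining set, whose measure is $(n+1)^{-p}$, we have $f_n=n$ and $|g_n|\le1$. Therefore
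\[
\Big\|f_n-\frac{p-1}pX_n\Big\|_p\le2,\qquad\Big\||g_n|-\frac1pX_n\Big\|_p\le2.
\]
But $\|X_n\|_p\to\infty$, so for every $\tau\in\R$,
\[
\frac{\|(g_n,\tau f_n)\|_p}{\|f_n\|_p}\to\Big(\frac1{(p-1)^2}+\tau^2\Big)^{\frac12},\qquad\frac{\|(f_n,\tau g_n)\|_p}{\|g_n\|_p}\to\big((p-1)^2+\tau^2\big)^{\frac12}.
\]
Each of $f$ and $g$ is a $\pm1$ transform of the other, and the larger limit is $C_{p,\tau}$. This finishes the proof of Theorem \ref{main}. \qed

\section{Addendum 1}

Two further forms of the main result appear in \cite[Section 4]{BJV}, and both follow from what we have done. Here $p$ and $\tau$ are as in Theorem \ref{main}.

\begin{cor}
Let $f,g$ be $\Hi$-valued $L^p$ martingales with the same filtration and with differences $d_k,e_k$. If $|g_0|\le(p^*-1)|f_0|$ and $|e_k|\le|d_k|$ for $k\ge1$, then \eqref{pairineq} holds. The constant is sharp if $\Hi\ne\{0\}$.
\end{cor}

\begin{proof}
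We use the standard device of adding a coordinate. Enlarge the probability space by independent symmetric signs $\sigma_k$, independent of the original space, and add $\sigma_k$ to the filtration at time $k$. In $\Hi\oplus\R$ the martingales
\[
\tilde f_n=(f_n,0),\qquad\tilde g_n=\Big(g_n,\ \sum_{k=1}^n\sigma_k\sqrt{|d_k|^2-|e_k|^2}\Big)
\]
form a transform pair with $|\tilde g_0|=|g_0|$ and $|\tilde g_n|\ge|g_n|$. Apply \eqref{pairineq} to it. Sharpness was shown in Section \ref{sharp}.
\end{proof}

Let $h_I$ be the Haar function of a dyadic interval $I\subset[0,1)$.

\begin{cor}
Let $f\in L^p[0,1]$ and $g\in L^1[0,1]$ satisfy $|\int g|\le(p^*-1)|\int f|$ and $|(g,h_I)|=|(f,h_I)|$ for all $I$. Then $\|(g,\tau f)\|_p\le C_{p,\tau}\|f\|_p$. The constant is sharp, even for real functions of mean zero.
\end{cor}

\begin{proof}
The dyadic martingales of $f$ and $g$ form a transform pair, so \eqref{pairineq} and Fatou's lemma give the estimate.

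For sharpness we rearrange the example. Let $\J_0=\{[0,1)\}$. From each member of $\J_{k-1}$ keep the left subinterval of relative length $(\frac k{k+1})^p$, and cut it into at most countably many disjoint dyadic intervals. These intervals form $\J_k$. Redefine $N$ by $\{N>k\}=\bigcup\J_k$, which does not change its distribution, and define $d_k$ by \eqref{example}.

If $I$ lies in a member of $\J_k$, then $d_k$ is constant on $I$. If $I$ lies in no member of $\J_{k-1}$, then $h_I$ is constant on each of these members, while $d_k$ has mean zero on each and vanishes elsewhere. In both cases $(d_k,h_I)=0$. So for each $I$ at most one $k$ has $(d_k,h_I)\ne0$. Hence the functions $f_n,g_n$ of Section \ref{sharp} satisfy $|(g_n,h_I)|=|(f_n,h_I)|$ for all $I$.
\end{proof}

\section{Addendum 2}

For $1<p<2$ some restriction on $\tau$ is necessary. The exact restriction, and the best constant beyond it, are due to Ivanisvili \cite[Theorem 1]{Iv}, who also treats arbitrary starting values. We show how to recover them for \eqref{mainineq} from Proposition \ref{mono} and the example. Put
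\[
\phi(t)=(t^2+\tau^2)^{\frac p2}-|\tau|^p,\qquad\psi(t)=1+(p-1)U(1,t),\qquad M=\sup_{t\ge\kappa}\frac{\phi(t)}{\psi(t)}.
\]

\begin{theorem}\label{alltau}
Let $1<p<2$ and $\tau\ne0$. The best constant in \eqref{mainineq} is $(|\tau|^p+M)^{\frac1p}$. It equals $C_{p,\tau}$ if and only if $\kappa\lambda^{p-2}\le C_{p,\tau}^p-|\tau|^p$.
\end{theorem}

\begin{proof}
The function $\psi$ is an increasing bijection of $[0,\infty)$ with $\psi(\kappa)=1$. Let $H=\phi\circ\psi^{-1}$, so that $H(0)=0$ and $M=\sup_{z\ge1}H(z)/z$. The derivative
\[
H'(\psi(t))=\kappa\left(\frac{(1+t)^2}{t^2+\tau^2}\right)^{\frac{2-p}2}
\]
is positive and bounded, so $M<\infty$. It strictly increases for $t<\tau^2$ and strictly decreases for $t>\tau^2$. Thus $H$ is strictly convex up to $z_0=\psi(\tau^2)$ and strictly concave after it. Accordingly $\Delta(z):=zH'(z)-H(z)$, which has the sign of $(H(z)/z)'$, strictly increases from $0$ on $[0,z_0]$ and then decreases. We claim that, for some $c>0$,
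\begin{equation}\label{line}
H(z)\le M+c(z-1)\qquad\text{for all }z\ge0.
\end{equation}

If $\Delta(1)>0$, then $H(z)/z$ strictly increases on $(0,1]$ and slightly beyond. So $M>H(1)$, and $c=M$ works. If $\Delta(1)\le0$, then $z_0<1$ and $M=H(1)$, and we take the tangent line at $1$. It lies above $H$ on $[z_0,\infty)$ by concavity. Its value at $0$ is $-\Delta(1)\ge H(0)$, so by convexity it lies above $H$ on $[0,z_0]$ as well. This proves \eqref{line}. It also shows that $M=H(1)$ exactly when $H'(1)\le H(1)$. This is the stated criterion, since $H(1)=C_{p,\tau}^p-|\tau|^p$ and $H'(1)=\kappa\lambda^{p-2}$.

By homogeneity and continuity, \eqref{line} says that
\[
(b^2+\tau^2a^2)^{\frac p2}\le(|\tau|^p+M)a^p+c(p-1)U(a,b),
\]
and Proposition \ref{mono} gives the upper bound.

For the lower bound, fix $t\ge\kappa$ and let $\beta=\frac t{1+t}\ge\frac1p$. Let $\xi$ equal $\beta$ on a fraction $\frac1{p\beta}$ of each interval $\{N=k\}$ of Section \ref{sharp}, and $0$ elsewhere. Then $\xi$ is independent of $N$ and $\E\xi=\frac1p$. So we still have martingale differences if $c_k$ is replaced by $p\xi c_k$ in the definition of $d_k$. The same estimates show that $f_n-(1-\xi)X_n$ and $|g_n|-\xi X_n$ stay bounded in $L^p$. Hence
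\[
\frac{\|(g_n,\tau f_n)\|_p^p}{\|f_n\|_p^p}\to\frac{\E(\xi^2+\tau^2(1-\xi)^2)^{\frac p2}}{\E(1-\xi)^p}=|\tau|^p+\frac{\phi(t)}{\psi(t)}.
\]
For the last equality, multiply the numerator and denominator by $p\beta(1+t)^p$ and use $(p\beta-1)(1+t)^p=\psi(t)-1$. Now take the supremum over $t\ge\kappa$.
\end{proof}

\begin{remark}
If $1<p<2$ and $\tau^2\ge p^*-1$, then $z_0\ge1$, so $\Delta(1)>0$ and the best constant exceeds $C_{p,\tau}$. The range $\tau^2\le p^*-1$ given for the martingale estimate in the preprints \cite{BSV1} and \cite{BSV2} therefore has to be narrowed to the one in Theorem \ref{alltau}.
\end{remark}

\end{document}
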